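\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\renewcommand{\div}{{\rm div}\,}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\ga}{\gamma}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\pf}{{\it Proof.} }
\newcommand{\thatsall}{\hfill$\Box$}

\begin{document}
\title{A Short Proof of Exponential Decay for Lions-Feireisl's Weak
Solutions to the Barotropic Compressible Navier-Stokes Equations in 3D
Bounded Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Peng and Shi, Lions-Feireisl's finite energy weak solutions
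of the barotropic compressible Navier-Stokes equations in a three-dimensional
bounded domain tend to equilibrium at an exponential rate. We give a short
proof, in which the momentum equation is tested, on a unit time interval,
with the Bogovskii field of one fixed bounded function of the density. The
extra integrability of the density, the commutator estimates and the Lyapunov
functional of the original proof are not needed, and the domain may be merely
Lipschitz.
\end{abstract}

Math Subject Classification: 35Q30; 76N10.

\section{Introduction}

The motion of a viscous barotropic gas in a bounded domain $\Om\subset\R^3$
is governed by
\begin{equation}\label{NS}
\begin{cases}
\rho_t+\div(\rho u)=0,\\
(\rho u)_t+\div(\rho u\otimes u)+\na P=\mu\Delta u+(\mu+\lambda)\na\div u.
\end{cases}
\end{equation}
Here $\rho$ is the density and $u$ is the velocity. The pressure, whose
constant factor is normalized to one, and the viscosity coefficients satisfy
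\begin{equation}\label{par}
P=\rho^\ga\quad(\ga>1),\qquad \mu>0,\qquad 2\mu+3\lambda\ge0.
\end{equation}
The initial and boundary conditions are
\begin{equation}\label{IB}
(\rho,\rho u)|_{t=0}=(\rho_0,m_0),\qquad u|_{\partial\Om}=0.
\end{equation}

Concerning existence, Matsumura-Nishida \cite{MN} constructed global smooth
solutions near a state of rest. For large data, global weak solutions are due
to Lions \cite{L} when $\ga\ge9/5$ and to Feireisl-Novotn\'y-Petzeltov\'a
\cite{FNP} when $\ga>3/2$.

Concerning large-time behavior, Feireisl-Petzeltov\'a \cite{FP} proved that
these weak solutions converge to equilibrium, without a rate. Padula \cite{P}
and Fang-Zi-Zhang \cite{FZZ} obtained exponential rates by assuming pointwise
bounds on the density, uniform in time. Peng-Shi \cite{PS} removed such
assumptions. Their method was carried over to large potential forces by
Kang-Peng-Xiong \cite{KPX} and Song-Xiong \cite{SX}. These three papers rely
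on the extra integrability of the density, the DiPerna-Lions commutator
estimates and a Lyapunov functional. The purpose of this note is to prove the
theorem of \cite{PS} without any of these tools.

We begin with the notion of solution. The mean value of $g$ over $\Om$ is
denoted by $\overline g$.

\begin{definition}[\cite{FNP,L}]\label{def}
We call $(\rho,u)$ a finite energy weak solution when the following hold.

$\bullet$ $0\le\rho\in L^\infty(0,\infty;L^\ga(\Om))$ and
$u\in L^2(0,\infty;H^1_0(\Om))$.

$\bullet$ The energy
$E(t):=\int_\Om\big(\frac12\rho|u|^2+\frac1{\ga-1}\rho^\ga\big)dx$ is in
$L^1_{\rm loc}(0,\infty)$, and
\begin{equation}\label{EI}
\frac{dE}{dt}+\int_\Om\big(\mu|\na u|^2+(\mu+\lambda)(\div u)^2\big)dx\le0
\quad\mbox{in }\D'(0,\infty).
\end{equation}

$\bullet$ The system \eqref{NS} holds in $\D'(\Om\times(0,\infty))$, and the
zero extension of $(\rho,u)$ solves \eqref{NS}$_1$ in
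$\D'(\R^3\times(0,\infty))$.

$\bullet$ For every $b\in C^1(\R)$ whose derivative has compact support,
\begin{equation}\label{ren}
b(\rho)_t+\div(b(\rho)u)=\big(b(\rho)-\rho b'(\rho)\big)\div u
\quad\mbox{in }\D'(\Om\times(0,\infty)).
\end{equation}
\end{definition}

The existence theory, which plays no part in our proof, reads as follows.

\begin{lemma}[\cite{FNP,L}]\label{exist}
Let $\Om$ be a bounded domain of class $C^{2+\nu}$, $\nu>0$, and let
$\ga>3/2$. Suppose that $0\le\rho_0\in L^\ga(\Om)$, that $m_0=0$ a.e.\ on
$\{\rho_0=0\}$, and that $|m_0|^2/\rho_0\in L^1(\Om)$. Set
\[
\rho_s:=\overline{\rho_0},\qquad
E_0:=\int_\Om\Big(\frac{|m_0|^2}{2\rho_0}+\frac{\rho_0^\ga}{\ga-1}\Big)dx.
\]
Then \eqref{NS}--\eqref{IB} has a finite energy weak solution with
\begin{equation}\label{ME}
\overline\rho(t)=\rho_s,\qquad E(t)\le E_0\qquad\mbox{for a.e. }t>0.
\end{equation}
\end{lemma}

If $\rho_s=0$, then $\rho\equiv0$ and there is nothing to prove, so we assume
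$\rho_s>0$. The main result is the following.

\begin{theorem}\label{Th}
Let $\Om\subset\R^3$ be a bounded Lipschitz domain and let $\ga>3/2$. There
is a constant $C_1>0$, depending only on $\Om,\ga,\mu,\lambda,\rho_s$ and
$E_0$, such that every finite energy weak solution satisfying \eqref{ME}
obeys
\begin{equation}\label{decay}
\int_\Om\big(\rho|u|^2+G(\rho,\rho_s)\big)dx\le 4E_0\exp\{-C_1t\}
\quad\mbox{for a.e. }t>0,
\end{equation}
where
\begin{equation}\label{G}
G(\rho,\rho_s):=\rho\int_{\rho_s}^\rho\frac{h^\ga-\rho_s^\ga}{h^2}\,dh
=\frac{\rho^\ga-\rho_s^\ga-\ga\rho_s^{\ga-1}(\rho-\rho_s)}{\ga-1}.
\end{equation}
\end{theorem}

\begin{remark}
Applied to the solutions of Lemma \ref{exist}, Theorem \ref{Th} gives the
main theorem of \cite{PS}. There one also uses that
$\rho\in L^{\ga+\theta_0}(\Om\times(0,T))$ for some $\theta_0>0$, and the
constants may depend on $\theta_0$. Here $\theta_0$ does not appear.
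\end{remark}

\begin{remark}
The same proof gives the magnetohydrodynamic result of \cite{PS}; see the
Appendix.
\end{remark}

Let us explain where the simplification comes from. The dissipation controls
the kinetic energy, so the task is to control $G$. In \cite{PS} this is done
by testing the momentum equation with the Bogovskii field of a spatial
mollification of $\rho^\theta$. The pressure term then contains
$\rho^{\ga+\theta}$, the other terms impose several restrictions on $\theta$,
and the mollification creates a commutator. However, $G$ grows no faster than
the pressure. Hence a \emph{bounded} function $b$ already gives
$G\le C(\rho^\ga-\rho_s^\ga)b(\rho)$, for all densities (see \eqref{point}).
With this choice the pressure only has to be integrable. Moreover, the
continuity equation enters through the single bound
$\|\phi_t\|_{L^6}\le C\|\na u\|_{L^2}$ on the test field $\phi$, and it is
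never mollified. Finally, instead of building a Lyapunov functional, we show
that a fixed fraction of the relative energy is lost in each unit of time.

The individual devices have precedents. The Bogovskii operator was applied to
this decay problem in \cite{FZZ}. From \cite{PS} we keep the use of Jensen's
inequality in \eqref{coer} and the form of the comparison \eqref{point}. The
boundary cut-off in Lemma \ref{field} is that of \cite[Lemma 3.3]{FNP}, and
the iteration over unit intervals is classical (see Nakao \cite{N}).
Truncations of the density and regularization in time are familiar from the
existence theory \cite{FNP,NS,LZ}, where the truncation level is eventually
sent to infinity. Truncations and unit intervals also occur in the
compactness argument of \cite{SX}. The point here is that one fixed
truncation yields the rate directly. The recent preprint \cite{X}, on
exponential decay for non-Newtonian fluids, also combines the Bogovskii
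operator with the renormalized equation. We have seen only part of it, and we
claim no priority over it for the choice of test function.

Section 2 constructs the test field, and Section 3 proves Theorem \ref{Th}.
We write $\|\cdot\|_p$ for the norm of $L^p(\Om)$. The letter $C$ stands for
positive constants determined by $\Om,\ga,\mu,\lambda,\rho_s,E_0$, and $C(p)$
may depend on $p$ as well.

\section{Preliminaries}

Let $d(x):={\rm dist}(x,\partial\Om)$. We use the inequalities of Sobolev and
Hardy (see \cite{OK}) on the bounded Lipschitz domain $\Om$: for
$v\in H^1_0(\Om)$ and $\zeta\in W^{1,6/5}(\Om)$,
\begin{equation}\label{SH}
\|v\|_6+\|v/d\|_2\le C\|\na v\|_2,\qquad
\|\zeta\|_2\le C\|\zeta\|_{W^{1,6/5}}.
\end{equation}
The only other result we quote is the classical inverse of the divergence;
see \cite[Theorem 11.17]{FN} and \cite{GHH}. Let $X$ be the dual of
$W^{1,6/5}(\Om)$. Then $L^6(\Om)\subset X$, and the mean value
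$\overline g=\langle g,1\rangle/|\Om|$ is continuous on $X$.

\begin{lemma}[\cite{B,FN,GHH}]\label{bog}
There is a linear map $\B:\{g\in\D(\Om):\overline g=0\}\to\D(\Om)^3$ such
that $\div\B g=g$ and
\begin{equation}\label{Best}
\|\B g\|_{W^{1,p}}\le C(p)\|g\|_p\quad(1<p<\infty),\qquad
\|\B g\|_6\le C\|g\|_X.
\end{equation}
It extends by continuity, with the respective bounds, to the elements of
$L^p(\Om)$ and of $X$ with mean zero.
\end{lemma}

Next, we fix once and for all
\[
b(z):=1-(2-z/\rho_s)_+^2,\qquad z\ge0.
\]
This function is $C^1$, concave and nondecreasing, with $b(\rho_s)=0$,
$b'(\rho_s)>0$ and $b=1$ on $[2\rho_s,\infty)$. In particular, $b(z)$ and
$zb'(z)$ are bounded. The values of $b$ for $z<0$ are irrelevant, so
\eqref{ren} applies to it.

\begin{lemma}\label{comp}
For all $z\ge0$,
\begin{equation}\label{point}
b(z)^2\le C\,G(z,\rho_s),\qquad G(z,\rho_s)\le C(z^\ga-\rho_s^\ga)\,b(z).
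\end{equation}
\end{lemma}
\pf The functions $b^2$, $G$ and $(z^\ga-\rho_s^\ga)b$ are continuous on
$[0,\infty)$ and positive for $z\ne\rho_s$. Each vanishes exactly to second
order at $\rho_s$. At infinity they are asymptotic to $1$, $z^\ga/(\ga-1)$
and $z^\ga$, respectively. Hence the two quotients in question are bounded.
\thatsall

\medskip
Finally, for a solution as in Theorem \ref{Th}, we define the test field by
\[
f:=b(\rho),\qquad \phi:=\B(f-\overline f).
\]

\begin{lemma}\label{field}
We have $\phi_t\in L^2(0,\infty;L^6(\Om))$ and, for $1<p<\infty$ and a.e.\
$t>0$,
\begin{equation}\label{phi}
\|\na\phi\|_p\le C(p),\qquad
\|\phi\|_6^2+\|\na\phi\|_2^2\le C\int_\Om G(\rho,\rho_s)dx,\qquad
\|\phi_t\|_6\le C\|\na u\|_2.
\end{equation}
\end{lemma}
\pf The first two bounds follow from \eqref{Best}, since $|f|\le C$ and
$f^2\le CG$. For the third, \eqref{ren} says that
\begin{equation}\label{weak}
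\frac d{dt}\int_\Om f\zeta\,dx
=\int_\Om\big(fu\cdot\na\zeta+(f-\rho b'(\rho))\,\zeta\,\div u\big)dx
\quad\mbox{in }\D'(0,\infty)
\end{equation}
for Lipschitz $\zeta$ with compact support in $\Om$. This remains true for
$\zeta\in C^\infty(\overline\Om)$. Indeed, apply it to $\chi_k\zeta$ with
$\chi_k:=\min\{1,(kd-1)_+\}$. As $k\to\infty$, $\chi_k\to1$ and
$\na\chi_k\to0$ pointwise, while $|fu\cdot\na\chi_k|\le C|u|/d$. So
\eqref{SH} allows us to use dominated convergence.

By \eqref{SH}, the right-hand side of \eqref{weak} is at most
\[
C\big(\|u\|_6\|\na\zeta\|_{6/5}+\|\na u\|_2\|\zeta\|_2\big)
\le C\|\na u\|_2\|\zeta\|_{W^{1,6/5}}
\]
in absolute value. Thus $f_t\in L^2(0,\infty;X)$ and
$\|f_t\|_X\le C\|\na u\|_2$. The map $g\mapsto\B(g-\overline g)$ is linear,
independent of time, and bounded from $X$ to $L^6(\Om)$. This gives the bound
on $\phi_t$. \thatsall

\section{Proof of Theorem \ref{Th}}

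First, by \eqref{ME} and \eqref{G}, the relative energy satisfies
\[
0\le\E(t):=\int_\Om\Big(\frac12\rho|u|^2+G(\rho,\rho_s)\Big)dx
=E(t)-\frac{|\Om|\rho_s^\ga}{\ga-1}\le E_0.
\]
Since $\mu+\lambda>0$, \eqref{EI} shows that
$\E(t)+\mu\int_0^t\|\na u\|_2^2\,d\tau$ has a nonpositive distributional
derivative. After a change on a null set, $\E$ is therefore right-continuous
on $[0,\infty)$, takes values in $[0,E_0]$, and satisfies
\begin{equation}\label{mono}
\E(t)+\mu\int_s^t\|\na u\|_2^2\,d\tau\le\E(s),\qquad 0\le s\le t.
\end{equation}
We claim that for every integer $n\ge0$,
\begin{equation}\label{claim}
\E(n+1)\le C\int_n^{n+1}\big(\|\na u\|_2^2+\|\na u\|_2\,\E^{1/2}\big)dt.
\end{equation}

Assume this for the moment. Young's inequality and \eqref{mono} give
\[
\E(n+1)\le\frac12\E(n)+K\big(\E(n)-\E(n+1)\big),
\]
with $K>0$ depending only on $\Om,\ga,\mu,\lambda,\rho_s,E_0$. In other
words, $\E(n+1)\le\kappa\,\E(n)$ with
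$\kappa:=\frac{2K+1}{2K+2}\in(\frac12,1)$. Hence
$\E(t)\le\kappa^{\lfloor t\rfloor}E_0\le2E_0\kappa^t$, which yields
\eqref{decay} with $C_1=-\log\kappa$.

It remains to establish \eqref{claim}. Put
$S:=\mu\na u+(\mu+\lambda)(\div u)I$ and
$\frac1q:=\frac13+\frac1{\min\{\ga,2\}}$. Then $1<q\le6/5$, because
$\ga>3/2$. Since $\|\rho\|_\ga\le C$, H\"older's inequality and \eqref{SH}
give
\begin{equation}\label{flux}
\|\rho u\|_{6/5}+\|S\|_2\le C\|\na u\|_2,\qquad
\big\|\rho|u|^2\big\|_q\le C\|\na u\|_2^2.
\end{equation}
Let $\psi(t):=\psi_0(t-n)$, where $0\le\psi_0\in\D(0,1)$ is fixed and has
integral one. Testing \eqref{NS}$_2$ with $\psi\phi$, we obtain
\begin{equation}\label{id}
\iint\psi P\,(f-\overline f)
=-\iint\rho u\cdot(\psi\phi)_t+\iint\psi\,(S-\rho u\otimes u):\na\phi,
\end{equation}
where the integrals are taken over $\Om\times(n,n+1)$.

To justify \eqref{id}, let $[\,\cdot\,]_\eps$ denote convolution \emph{in
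time} with a standard mollifier $\eta_\eps$. Fix $t\in{\rm supp}\,\psi$ and a
small $\eps$. For $g\in\D(\Om)$ with $\overline g=0$, the test function
$\eta_\eps(t-\cdot)\B g$ in \eqref{NS}$_2$ gives
\[
\int_\Om[P]_\eps\,g\,dx=\int_\Om\partial_t[\rho u]_\eps\cdot\B g\,dx
+\int_\Om[S-\rho u\otimes u]_\eps:\na\B g\,dx.
\]
Any $g\in L^\infty(\Om)$ with mean zero is the a.e.\ limit of a uniformly
bounded sequence of such functions. The identity extends to this $g$, by
dominated convergence on the left and by \eqref{flux} and \eqref{Best}, with
$p=q':=q/(q-1)$, on the right. Now take $g=\psi(t)(f-\overline f)(t)$,
integrate in $t$, and move $\partial_t$ onto $\psi\phi$. As $\eps\to0$, the
mollifications of $P$, $\rho u$ and $S-\rho u\otimes u$ converge, locally in
time, in $L^1_tL^1_x$, $L^2_tL^{6/5}_x$ and $L^1_tL^q_x$, respectively. By
Lemma \ref{field}, the factors multiplying them lie in $L^\infty_{t,x}$,
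$L^2_tL^6_x$ and $L^\infty_tL^{q'}_x$. This proves \eqref{id}.

For the left-hand side of \eqref{id}, Jensen's inequality gives
$\overline f\le b(\rho_s)=0$ and $\overline P\ge\rho_s^\ga$. Together with
\eqref{point}, this implies
\begin{equation}\label{coer}
\int_\Om P(f-\overline f)\,dx
=\int_\Om(P-\rho_s^\ga)f\,dx-\overline f\int_\Om(P-\rho_s^\ga)\,dx
\ge\frac1C\int_\Om G(\rho,\rho_s)\,dx.
\end{equation}
By \eqref{phi} and \eqref{flux}, the right-hand side of \eqref{id} is at most
\begin{align*}
&C\int_n^{n+1}\Big(\|\rho u\|_{6/5}\big(\|\phi\|_6+\|\phi_t\|_6\big)
+\|S\|_2\|\na\phi\|_2+\big\|\rho|u|^2\big\|_q\|\na\phi\|_{q'}\Big)dt\\
&\qquad\le C\int_n^{n+1}\big(\|\na u\|_2^2+\|\na u\|_2\,\E^{1/2}\big)dt.
\end{align*}
Since the kinetic energy is at most $C\|\na u\|_2^2$ by \eqref{flux}, the
last expression also bounds $\int\psi\E\,dt$, with a larger $C$. Finally,
$\int\psi\E\,dt\ge\E(n+1)$ by \eqref{mono}. This proves \eqref{claim}, and
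with it Theorem \ref{Th}. \thatsall

\appendix
\section{Appendix}

We indicate the changes needed for barotropic magnetohydrodynamic flows. The
Lorentz force $(\na\times H)\times H$ is added to the right-hand side of
\eqref{NS}$_2$, and the magnetic field satisfies, with $\nu>0$,
\[
H_t-\na\times(u\times H)=-\nu\na\times(\na\times H),\qquad
\div H=0,\qquad H|_{\partial\Om}=0.
\]
Finite energy weak solutions are defined as in Definition \ref{def}, with
$H\in L^2(0,\infty;H^1_0(\Om))$, with $\frac12\|H\|_2^2$ added to $E$, and
with $\nu\|\na\times H\|_2^2$ added to the dissipation in \eqref{EI}. For
their existence, see Hu-Wang \cite{HW}.

\begin{theorem}
Let $\Om$ and $\ga$ be as in Theorem \ref{Th}. Every such solution satisfying
\eqref{ME} obeys
\[
\int_\Om\big(\rho|u|^2+|H|^2+G(\rho,\rho_s)\big)dx\le4E_0\exp\{-C_1t\}
\quad\mbox{for a.e. }t>0,
\]
where $C_1>0$ depends only on $\Om,\ga,\mu,\lambda,\nu,\rho_s$ and $E_0$.
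\end{theorem}
\pf Lemma \ref{field} is unchanged. We have $\|\na\times H\|_2=\|\na H\|_2$,
and the Lorentz force is the divergence of $M:=H\otimes H-\frac12|H|^2I$. By
\eqref{SH}, $\|M\|_q+\|H\|_2^2\le C\|\na H\|_2^2$. Section 3 therefore
applies once we add $\frac12\|H\|_2^2$ to $\E$ and replace $\rho u\otimes u$
by $\rho u\otimes u-M$, $\|\na u\|_2^2$ by $\|\na u\|_2^2+\|\na H\|_2^2$, and
$\mu$ in \eqref{mono} by $\min\{\mu,\nu\}$. \thatsall

\end{document}
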